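# The complexity of Euclidean k-center in all three parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the cost of (1+ε)-approximating k-center in $\mathbb R^d$ depends jointly on $k$, $d$ and $\varepsilon$. Up to logarithmic factors, the exponent is $k^{1-1/d}\,d\log(1/\varepsilon)$ for the discrete problem and $k^{1-1/d}\min\{d\log(1/\varepsilon),\,1/\varepsilon\}$ for the continuous problem. Precisely, 3-SAT formulas of that size reduce to the problem, and there are algorithms with that exponent. The reductions are unconditional and their constants do not depend on $d$. They strengthen the theorems of Chitnis and Saurabh and of Blank et al., and give near-tight lower bounds without assuming ETH. For fixed $d$ we also improve the $(k/\varepsilon)^{O(k^{1-1/d})}$ bound of Agarwal and Procopiuc to $(1/\varepsilon)^{O(k^{1-1/d})}$.

## 1. Introduction

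Given $n$ points $P\subset\mathbb Q^d$, $d\ge2$, the k-center problem asks for the least radius, opt, at which $k$ Euclidean balls cover $P$. In the *discrete* version the centers must belong to $P$. In the *continuous* version they are arbitrary. Logarithms have base 2, and $L$ denotes the bit length of the input.

### Previous results

For constant $d$, Agarwal and Procopiuc [2] solve both versions exactly in time $n^{O(k^{1-1/d})}$, and within $1+\varepsilon$ in time $(k/\varepsilon)^{O(k^{1-1/d})}\mathrm{poly}(L)$. In any dimension, Bădoiu and Clarkson [4] approximate the continuous version in time $2^{O(k\log k/\varepsilon)}\mathrm{poly}(L)$.

Chitnis and Saurabh [9], building on [15], proved for each fixed $d$ that the Exponential Time Hypothesis (ETH) excludes approximation in time $f(k)(n/\varepsilon)^{o(k^{1-1/d})}$ for the discrete version. Blank et al. [7] proved corresponding exact and approximate bounds for the continuous version, and a $2^{\Omega(\sqrt k)}$ bound for constant $\varepsilon$ in the plane. For growing $d$, Cabello et al. [8] excluded time $n^{o(d)}$ for continuous 2-center under ETH. Abbasi et al. [1] ruled out parameterized approximation schemes in logarithmic dimension when the centers come from a given set.

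Refutations of ETH have recently been announced; see the accounts in [5, 17]. We therefore state our hardness results as unconditional reductions. We derive lower bounds from the following weaker hypothesis, which the announced algorithms do not refute [5].

> **Almost ETH** (see [14]). For no $\alpha>0$ can 3-SAT with $N$ clauses be solved in time $2^{O(N^{1-\alpha})}$.

### New results

**From now on all implied constants are absolute.** Put $d^*=\min\{d,1/\varepsilon\}$, and define an exponent $\Lambda$ and a size bound $\Sigma$:

| version | $\Lambda$ | $\Sigma$ |
|---|---|---|
| discrete | $k^{1-1/d}\,d\log(1/\varepsilon)$ | $k\,\varepsilon^{-d}$ |
| continuous | $k^{1-1/d}\,d^*\log\big(2/(d^*\varepsilon)\big)$ | $kd/\varepsilon$ |

**Theorem 1 (reduction).** There are absolute constants $c,\varepsilon_0>0$ and $k_0$ such that the following holds for both versions. Let $k\ge k_0$, $d\ge 2$ and $\varepsilon\le\varepsilon_0$, with $1/\varepsilon$ an integer. From a 3-CNF formula with at most $c\Lambda$ clauses one can compute, deterministically in time $\Sigma^{O(1)}$, a k-center instance in $\mathbb R^d$ and a number $\rho$ such that:

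- if the formula is satisfiable, then $\mathrm{opt}\le\rho$;
- otherwise, $\mathrm{opt}>(1+\varepsilon)\rho$.

**Theorem 2 (algorithms).** Let $\omega=\min\{k,\sqrt d\,k^{1-1/d}\}$, $k\ge2$ and $\varepsilon\le1/2$. Up to a factor $\mathrm{poly}(L)$:

1. Both versions can be (1+ε)-approximated in time $(1/\varepsilon)^{O(d\omega)}$.
2. The discrete version can be solved exactly in time $n^{O(\omega)}$, and the continuous version in time $n^{O(d\omega)}$.
3. Using also [4], both versions can be (1+ε)-approximated in time $2^{O(\Lambda\log^2\Lambda)}$.

For fixed $d$, the bound in part 1 is $2^{O(\Lambda)}$. It removes the term $\log k$ from the exponent in [2].

**Corollary 3.** Assume Almost ETH. Consider triples $(k_N,d_N,\varepsilon_N)$ as in Theorem 1, computable in time $\mathrm{poly}(N)$, with $\Lambda=\Theta(N)$ and $\log\Sigma\le N^{1-\Omega(1)}$. For no $\alpha>0$ can the instances with these parameters be (1+ε)-approximated in time $2^{O(\Lambda^{1-\alpha})}\mathrm{poly}(L)$.

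In particular, Almost ETH excludes the following, for every $\alpha>0$ and every rational $a>0$.

- **Time $2^{(k/\varepsilon)^{1-\alpha}}\mathrm{poly}(L)$ for continuous approximation**, already when $d=1/\varepsilon=\Theta(k^a)$. So the coreset algorithm [4] is nearly optimal.
- **Time $n^{(kd)^{1-\alpha}}\mathrm{poly}(L)$ for exact continuous k-center**, on the same instances, where $n=k^{O(1)}$. So brute force is nearly optimal.
- **Time $2^{(kd)^{1-\alpha}}\mathrm{poly}(L)$ for discrete approximation within the constant $1+\varepsilon_0$**, when $d=\Theta(k^a)$.

To our knowledge these product lower bounds are new. Karthik and Minzer [14] proved an analogue of the first for k-means.

The next corollary is in the setting of the earlier theorems.

**Corollary 4.** Fix $d\ge2$, $k\ge k_0$ and $\theta\ge k^{-1/2}$. Suppose that, for this one pair $(k,d)$, there is an approximation scheme with running time

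$$(1/\varepsilon)^{\theta d k^{1-1/d}}\,n^{\theta k^{1-1/d}}\ \ \text{(discrete)}\qquad\text{or}\qquad (n/\varepsilon)^{\theta dk^{1-1/d}}\ \ \text{(continuous)},$$

up to a factor $f(k,d)L^{O(1)}$. Then 3-SAT can be solved in time $2^{O(\theta N)}$ for large $N$.

Fixing $d$ and letting $\theta\to0$ as $k\to\infty$ recovers the main theorem of [9] and the parameterized theorems of [7]. Corollary 4 gains a factor $d$ in the exponent, and it is uniform in $k$ and $d$.

Almost ETH gives no lower bound when $k$ and $d$ are both fixed. In that case we match the exact exponents of Theorem 2 by a different reduction.

**Theorem 5.** For every $k\ge k_0$ and $d\ge2$ there is an explicit graph $\Gamma$ of treewidth $\Omega(d\omega)$ such that binary constraint satisfaction on $\Gamma$, with domain size $q$, reduces in time $(kdq)^{O(1)}$ to continuous k-center in $\mathbb R^d$. The same holds for the discrete version with treewidth $\Omega(\omega)$.

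Thus improving either exact exponent by an unbounded factor, even only in its dependence on $d$, would "beat treewidth" in the sense of Marx [13].

## 2. Local constraint systems

Let $\gamma>0$ be a small absolute constant, fixed in Section 3, and put $\ell=\max\{1,\lfloor\gamma d\rfloor\}=\Theta(d)$. A *local system* with parameters $1\le\mu\le\ell$ and $q\ge2$ consists of:

- a set of *sites* $V=V_0\sqcup V_1$, each holding $\mu$ variables with a domain of size $q$;
- positions $h:V\to\mathbb Z^d$, with at most $2^{\ell+3}$ sites at any position;
- binary constraints, each between a variable of some $v\in V_0$ and a variable of some $w\in V_1$ with $|h(v)-h(w)|^2\le5\ell$.

Constraints may span $\Theta(d)$ coordinates at once. Nevertheless, a constant number of balls per site suffices.

**Proposition 6.** There is an absolute constant $A$ such that a local system reduces to an instance in $\mathbb R^d$ with at most $A|V|$ centers, where $\mathrm{opt}\le\rho$ if the system is satisfiable and $\mathrm{opt}>(1+\varepsilon')\rho$ otherwise.

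- In the discrete version, $\varepsilon'=q^{-A}$ and there are at most $(|V|q^\mu)^A$ points.
- In the continuous version, $\varepsilon'=q^{-A}/\mu$ and there are at most $(|V|\mu q)^A$ points.

The time is polynomial in the size of the system, in $d$, and in the bound on the number of points.

Sections 3 and 4 prove this with real coordinates and two radii $\rho<\rho'$ close to 1. All coordinates can be approximated in time polynomial in the number of bits. Moving each point by at most $(\rho'-\rho)/10$ to a rational point changes opt by at most $(\rho'-\rho)/5$, so rounding only affects $A$.

The next lemma uses Beneš-style routing. Compare the grid embeddings of [6, 15].

**Lemma 7.** Let $H$ be a graph with $N$ vertices and maximum degree 4. Let $1\le\mu\le\ell$ and $\kappa\ge1$. In time $\mathrm{poly}(N,d,3^\kappa)$ one can build a local system with $q=3^\kappa$ and $O(\lceil N/(\mu\kappa)\rceil^{d/(d-1)})$ sites that is satisfiable if and only if $H$ is 3-colorable.

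*Proof.* Put $b=\mu\kappa$, and let $Y\ge1$ be the least power of two with $Y\ge N/b$. Take a torus $X=\prod_{i=1}^{d-1}\mathbb Z_{m_i}$ of size $\max\{1,Y/2^\ell\}$, where the $m_i$ are powers of two within a factor 2 of each other. Put $J=Y/|X|\le2^\ell$ and $B=4bJ$. If $|X|>1$, then $2^\ell$ divides $B$.

Place at most $bJ$ vertices of $H$ on each point of $X$. For each edge create two partner tokens, a left token at one endpoint and a right token at the other. Add dummy pairs until the following holds:

(I) Every point of $X$ holds exactly $B$ left tokens and $B$ right tokens.

*Routing.* In stage $j=0,1,\dots$ we make partners agree in bit $j$ of every coordinate. Split the coordinates with $m_i>2^j$ into $O(1)$ groups of size at most $\ell$, and process each group $I$ in turn.

By (I), the pairs form a $B$-regular bipartite multigraph on two copies of $X$. Decompose it into $B$ perfect matchings, and label $B/2^{|I|}$ of the matchings with each $\sigma\in\{0,1\}^I$. A token at $x$ with label $\sigma$ gets the velocity $v$ given by $v_i=\sigma_i\oplus\mathrm{bit}_j(x_i)$ for $i\in I$ and $v_i=0$ otherwise. It takes $2^j$ steps, each adding $v$. Afterwards its $j$-th bits on $I$ equal $\sigma$, and its lower bits are unchanged.

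At each point, $\sigma\mapsto v$ is a bijection. So the left tokens of any one velocity are spread uniformly over $X$, and they remain so under translation. The same is true of the right tokens. Hence (I) holds after every step. After $T=O(\max_i m_i)=O(Y^{1/(d-1)})$ steps, all partners coincide.

*The system.* Create ternary variables in layers $-1,0,\dots,T+1$, each located at a point of $X$.

- Layer $-1$ has the color of each vertex.
- Each layer $0,\dots,T$ has a variable for each non-dummy token, at the token's location at that time. It must equal its predecessor, which in layer 0 is the color of the token's vertex.
- Layer $T+1$ has a variable for each edge, where its tokens meet. It must equal the last variable of the left token and differ from that of the right token.

These constraints express 3-colorability. Each point of each layer holds at most $8bJ$ variables. Divide them among $8J\le2^{\ell+3}$ sites, and bundle the at most $b$ ternary variables of a site into $\mu$ variables with domain size $3^\kappa$. The parity of the layer defines $V_0$ and $V_1$.

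Embed each cycle $\mathbb Z_{m_i}$ in $\mathbb Z$ in the order $0,2,4,\dots,5,3,1$, and use the layer as the last coordinate. Constrained sites are then at squared distance at most $4\ell+1\le5\ell$. There are $8Y(T+3)=O(Y^{d/(d-1)})$ sites. ∎

**Proof of Theorem 1.** The standard reductions [11] turn the formula into a 3-coloring instance of maximum degree 4 with $N=O(c\Lambda)$ vertices. Put $\varepsilon_0=3^{-A}$, and choose

- discrete: $\mu=\ell$ and $\kappa=\lfloor A^{-1}\log_3(1/\varepsilon)\rfloor$;
- continuous: $\mu=\min\{\ell,\lfloor\varepsilon_0/\varepsilon\rfloor\}=\Theta(d^*)$ and $\kappa=\lfloor A^{-1}\log_3(1/(\mu\varepsilon))\rfloor$.

In both cases $\kappa\ge1$, $\varepsilon'\ge\varepsilon$ and $\mu\kappa=\Theta(\Lambda/k^{1-1/d})$. Therefore $N/(\mu\kappa)=O(c\,k^{1-1/d})$. For small $c$ and large $k_0$, Lemma 7 gives $A|V|\le k$. Apply Proposition 6, and add distant isolated points until the number of centers is exactly $k$. Since $q\le1/\varepsilon$, the time is $\Sigma^{O(1)}$. ∎

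**Proof of Corollary 3.** Given $N$ clauses, apply Theorem 1 to the triple with index $CN$, for a sufficiently large constant $C$ depending on the sequence. The reduction and the assumed algorithm together take time $2^{N^{1-\Omega(1)}}$. ∎

**Proof of Corollary 4.** Given $N$ clauses, with $N$ large, choose $\log(1/\varepsilon)=\Theta(N/(dk^{1-1/d}))$ so that $c\Lambda\ge N$. This is possible in both versions, because their values of $\Lambda$ agree up to a factor 2 once $\varepsilon\le d^{-2}$. Then $n,L\le\Sigma^{O(1)}$ and $\log\Sigma=O(N/k^{1-1/d})=O(\theta N)$. In the continuous version we even have $\log\Sigma=O(N/(dk^{1-1/d}))$. Substituting into the assumed running times gives $2^{O(\theta N)}$. ∎

## 3. Proposition 6 for $d\ge1/\gamma$

Fix a sufficiently small absolute constant $\delta>0$. The constants in $O(\delta)$ do not depend on $\delta$. We choose $\gamma$ after $\delta$.

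### 3.1 A private direction for each site

Split $\mathbb R^d$ into coordinate subspaces $W_0\oplus W_1\oplus Z$, with $\dim W_0=\dim W_1=2\mu$ and $\dim Z\ge d/2$. A site in $V_i$ stores its values in $W_i$.

Put $g_v=\delta h(v)/\sqrt{5\ell}$, so constrained sites satisfy $|g_v-g_w|\le\delta$. Call distinct sites $u,v$ *near* if $|g_u-g_v|\le10$.

An integer vector of squared length at most $T$ has $\ell_1$-norm at most $T$. So $\mathbb Z^d$ contains at most $\binom{2d+T}{T}$ such vectors. Taking $T=\lceil500\ell/\delta^2\rceil$ shows that each site is near at most $2^{\ell+3}\binom{2d+T}{T}\le2^{\gamma' d}$ others, where $\gamma'\to0$ as $\gamma\to0$.

Hoeffding's inequality and the method of conditional expectations [3] give the following standard fact. For $M$ vectors of length at most 10 in $\mathbb R^D$, one can find in deterministic polynomial time a vector in $\{\pm D^{-1/2}\}^D$ whose inner product with each of them has absolute value $O(\sqrt{\log(2M)/D})$.

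Apply this in $Z$, one site at a time. For small $\gamma$ we obtain unit vectors $f_v\in Z$ with

$$|\langle f_u,f_v\rangle|\le\delta,\qquad |\langle f_u,g_v-g_u\rangle|\le\delta\qquad\text{for all near }u,v.$$

The *height* of a point $y$ over $u$ is $\langle y-g_u,f_u\rangle$. We thus have:

(H) If $u,v$ are near, every point of $g_v+[0,4]f_v+W_0+W_1$ has height $O(\delta)$ over $u$.

Put $c_v=g_v+1.3f_v$. Call $y$ *remote* from $u$ if its height over $u$ is at most $0.2$, or if $|y-g_u|>6$. A point remote from $u$ is at distance at least $1.1$ from every point that has height at least $1.3$ over $u$ and lies within distance 3 of $g_u$.

**Lemma 8 (test points).** Let $v\in V_0$ and $w\in V_1$ share a constraint. Let $t\in W_0$ and $t'\in W_1$ be unit vectors, and let $R\in[1-\delta,1]$. There is a point $p=p(v,t;w,t')$ such that:

1. $|p-c_v|=|p-c_w|=R$.
2. The $W_0$-component of $p-c_v$ is $-t/4$, and the $W_1$-component of $p-c_w$ is $-t'/4$.
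3. $p=g_v+0.65(f_v+f_w)-(t+t')/4+\zeta o+O(\delta)$, where $0<\zeta<0.174$ and $o$ is a unit vector orthogonal to $f_v$ and $f_w$.

In particular, $p$ has height $0.65+O(\delta)$ over $v$ and $w$, and is remote from all other sites.

*Proof.* Write $c_w-c_v=\Delta_0+\Delta_1+\Delta$, with components in $W_0,W_1,Z$. Then $|\Delta_0|,|\Delta_1|\le\delta$ and $\Delta=1.3(f_w-f_v)+O(\delta)$. Choose a unit vector $o\in Z$ orthogonal to $f_v$, $f_w$ and $h(w)-h(v)$, hence also to $\Delta$. Set

$$p=c_v-t/4+(\Delta_1-t'/4)+\theta\Delta+\zeta o .$$

Property 2 holds. We have $|p-c_v|^2-|p-c_w|^2=(2\theta-1)|\Delta|^2+O(\delta)$, where the last term does not depend on $\theta$ or $\zeta$. So some $\theta=1/2+O(\delta)$ makes the distances equal. Their common square is $0.97+\zeta^2+O(\delta)$, which equals $R^2$ for some $\zeta=\sqrt{0.03}+O(\delta)$. This gives properties 1 and 3.

Over a third site near both $v$ and $w$, the height of $p$ is at most $\zeta+O(\delta)<0.2$. Every other third site $u$ has $|p-g_u|>10-2.3$. ∎

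### 3.2 The discrete version

A *state* of a site is one of the $q^\mu$ assignments to its variables. We first encode the states as unit vectors.

A ball of radius $\sqrt\mu$ about a point of $\mathbb Z^\mu$ contains at most $\binom{3\mu}{\mu}\le8^\mu$ integer points. So we can greedily choose $q^\mu$ points of $\{1,\dots,8q\}^\mu$ at pairwise distance at least $\sqrt\mu$. Scale them by $1/(8q\sqrt\mu)$, and add one coordinate to lift them to the unit sphere. In each of $W_0$ and $W_1$ this gives unit vectors $t_a$, indexed by states, with

$$\langle t_a,t_{b}\rangle\le1-2s^2\quad(a\ne b),\qquad s=1/(16q).$$

Allow $|V|$ centers. Put $R^2=1-\frac\delta2(1-2s^2)$, $\rho^2=1+\delta^2$ and $\rho'^2=\rho^2+\delta s^2/2$. The input points are:

- for each site $v$, the *outer pole* $c_v+f_v$, the *inner pole* $c_v-f_v$, and all *candidates* $c_v+\delta t_a$;
- the test point $p(v,t_a;w,t_{a'})$ whenever the states $a,a'$ violate a constraint between $v$ and $w$.

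The squared distance from this test point to the candidate $c_v+\delta t_b$ is $R^2+\delta^2+\frac\delta2\langle t_a,t_b\rangle$. This is at most $\rho^2$ if $b\ne a$, and exceeds $\rho'^2$ if $b=a$. The same holds at $w$. Each candidate also covers the poles and candidates of its site at radius $\rho$. So a satisfying assignment gives a cover of radius $\rho$.

Conversely, consider a discrete cover of radius $\rho'$. The outer pole of $v$ has height $2.3$ over $v$. Apart from it and the candidates of $v$, every input point has height at most $0.7$ over $v$ or is farther than 6 from $g_v$. So each site has a center at its outer pole or at one of its candidates. This accounts for all $|V|$ centers.

The inner pole of $v$ is remote from all other sites, and is at distance 2 from the outer pole. Hence the center of $v$ is a candidate. If the chosen states violated a constraint, the corresponding test point would be uncovered. So the system is satisfiable. The gap is $\rho'/\rho-1=\Omega(q^{-2})$.

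### 3.3 The continuous version

Each site now gets two balls. We use the circles in orthogonal planes of Cabello et al. [8], and hold the balls apart by poles as in Megiddo [16]. Additional points, called pins, make the gap linear in $1/\mu$. This is what yields the exponent $k/\varepsilon$.

Duplicate each domain value $4\lceil1/\delta\rceil$ times. We may then assume that $4\mid q$ and $s:=\sin(\pi/q)\le\delta$.

Split each of $W_0,W_1$ into orthogonal planes $E_1,\dots,E_\mu$. In $E_i$, let $t_{i,a}$ be the unit vector at angle $2\pi a/q$, for $a\in\mathbb Z_q$. Let $U_i$ be the set of $q$ unit vectors at odd multiples of $\pi/q$. The sets

$$H_{i,a}=\{u\in U_i:\langle u,t_{i,a}\rangle>0\}$$

are exactly the runs of $q/2$ consecutive members of $U_i$. Every $u\in H_{i,a}$ has $\langle u,t_{i,a}\rangle\ge s$. Equality holds for the two ends of the run, and their average is $s\,t_{i,a}$. Also $\langle t_{i,a},t_{i,b}\rangle\le1-2s^2$ for $a\ne b$.

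Define positive numbers by

$$\sigma^2=\frac{0.36}{1-s^2/(0.9\mu)},\qquad \lambda=\frac{\sigma s}{1.8\mu},\qquad \beta=\mu\lambda^2,\qquad \tau=\frac{s^6}{400\mu}.$$

Then $0.6\le\sigma\le0.61$, $\tau<\beta\le\delta^2$, and

$$0.64+\sigma^2=1+2\sigma\lambda s=1+3.6\beta. \tag{1}$$

Allow $2|V|$ centers. Put $R^2=1-\frac\lambda2(1-2s^2)$, $\rho^2=1+\beta$ and $\rho'^2=\rho^2+\tau$. The input points are as follows.

- Each site $v$ has an *inner pole* $c_v-f_v$, an *outer pole* $c_v+2.6f_v$, and *ring points* $c_v+0.8f_v+\sigma u$ for $u\in\bigcup_iU_i$.
- Whenever a constraint forbids the values $a,a'$ for variable $i$ of $v$ and variable $j$ of $w$, there is a test point $p=p(v,t_{i,a};w,t_{j,a'})$.
- For each such $p$, write $p-c_v=-t_{i,a}/4+\xi$ with $\xi\perp W_0$, and give $v$ the *pin* $c_v-\xi/|\xi|$. Give $w$ a pin in the same way.

Here $|\xi|^2=R^2-1/16$, so $0.96\le|\xi|\le1$. By Lemma 8,
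$$\xi=0.65(f_w-f_v)-t_{j,a'}/4+\zeta o+O(\delta).$$
The pin of $v$ therefore has negative height over $w$, and height less than $0.2$ over any third site near both $v$ and $w$. It lies within $2.3$ of $g_v$. So it is remote from every site except $v$. Its squared distance from $c_v+1.6f_v$ is at least $3.56-3.2\cdot0.68>1.21$.

**Completeness.** Given values $a_1,\dots,a_\mu$ at $v$, put $x=\lambda\sum_it_{i,a_i}$, so that $|x|^2=\beta$. Use a *main* ball centered at $c_v+x$ and a *twin* ball centered at $c_v+1.6f_v-x$.

The inner pole and all pins of $v$ are at distance exactly $\rho$ from the main center. By (1), the ring point of $u\in U_i$ is at squared distance

$$\rho^2+2\sigma\lambda\big(s-\langle u,t_{i,a_i}\rangle\big)$$

from it. So the main ball covers each run $H_{i,a_i}$, with the two ends on its boundary. By symmetry, the twin covers the other ring points and the outer pole.

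A test point for value $a$ of variable $i$ satisfies

$$|p-c_v-x|^2=R^2+\beta+\tfrac\lambda2\langle t_{i,a},t_{i,a_i}\rangle\quad
\begin{cases}\le\rho^2&\text{if }a\ne a_i,\\ =\rho^2+\lambda s^2&\text{if }a=a_i.\end{cases}\tag{2}$$

Hence a satisfying assignment gives a cover of radius $\rho$.

**Soundness.** Suppose that $2|V|$ balls of radius $\rho'$ cover all points.

*Step 1: one ball.* Let a ball with center $c_v+y$ contain the inner pole of $v$ and a nonempty set of ring points of $v$, whose vectors $u$ have mean $\bar u$. Average the squared distances to the center, with weight $4/9$ on the pole and weight $5/9$ spread evenly over the ring points. The $f_v$-components cancel, and (1) gives

$$2\langle y,\tfrac59\sigma\bar u\rangle\ \ge\ |y|^2+\beta-\tau\ >\ 0. \tag{3}$$

In particular, the ball does not contain the ring points of both $u$ and $-u$. By reflection, neither does a ball containing the outer pole.

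*Step 2: two balls per site.* The *crown* of $v$ consists of its ring points and its outer pole. These points have height at least $2.1$ over $v$. Every pole or ring point of another site is at distance at least $2.1-O(\delta)>2\rho'$ from this crown. For near sites this follows from (H). For the others the distance exceeds $10-2\cdot3.9$.

By Step 1 each crown needs two balls, and no ball meets two crowns. So every ball meets a crown, exactly two balls meet the crown of $v$, and these two also cover the inner pole of $v$. The poles are $3.6$ apart. Thus one of the two balls, the main ball, contains the inner pole, and the other, the twin, contains the outer pole.

*Step 3: decoding.* Each of these two balls contains exactly one ring point from every antipodal pair. Let $c_v+y$ be the main center. By (3), the main ball contains exactly the ring points with $\langle y,u\rangle>0$. In each plane these form a run $H_{i,a_i}$. This defines values $a_i$, and hence a vector $x$ as above.

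Apply (3) to the $2\mu$ ends of these runs. For them $\frac59\sigma\bar u=x$, so

$$|y-x|^2\le\tau .$$

The same argument applies to the twin. The two centers are therefore within $O(\delta)$ of $c_v$ and $c_v+1.6f_v$. By the distance bounds above, each pin lies in the main ball of its own site, and each test point lies in the main ball of one of its two sites.

*Step 4: the constraints hold.* Put $z=y-x$ and $\nu=\sqrt{\beta\tau}=\lambda s^3/20$. Then $\tau\le\nu$ and $|\langle z,x\rangle|\le\nu$. Suppose the main ball contains a point $c_v+b$ with $|b-x|^2=\rho^2+D$. Expanding $|b-x-z|^2\le\rho^2+\tau$ gives

$$2\langle z,b\rangle\ge D-3\nu. \tag{4}$$

Suppose now that the main ball contains a test point $p$ for the decoded value $a_i$. By (2), inequality (4) applies to $p-c_v$ with $D=\lambda s^2$. It applies with $D=0$ to the offsets $b_{\rm pin},b_{\rm pole},b_1,b_2$ of the corresponding pin, the inner pole, and the two ends of $H_{i,a_i}$. These vectors satisfy

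$$(p-c_v)+|\xi|\,b_{\rm pin}+\frac1{4\sigma s}\Big(\frac{b_1+b_2}2+0.8\,b_{\rm pole}\Big)=0 .$$

The coefficients are positive and sum to at most $2+0.75/s\le3/s$. Adding the inequalities (4) with these coefficients gives $0\ge\lambda s^2-9\nu/s=\frac{11}{20}\lambda s^2$, a contradiction.

So a violated constraint would leave its test point uncovered, and the decoded assignment is satisfying. The gap is $\Omega(\tau)=\Omega(1/(\mu q^6))$. In both versions the number of points is within the stated bound. ∎

## 4. Proposition 6 for $2\le d<1/\gamma$

Here $\ell=\mu=1$, and constants depending on $d$ are absolute. We use the idea of Blank et al. [7] that rows of points between nearly touching balls can enforce linear equations. Our construction treats both versions at once and has a gap independent of $|V|$. We may assume that the system has at least one constraint.

Let $u_0,\dots,u_d\in\mathbb R^d$ be unit vectors with $\langle u_i,u_j\rangle=-1/d$ for $i\ne j$. Their sum is zero. Let $\mathcal D$ be the graph on the vectors $z\in\mathbb Z^{d+1}$ with coordinate sum 0 or 1, with edges $\{z,z+e_i\}$. Place $z$ at $c_z=2\sum_iz_iu_i$. Since

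$$\Big|\sum y_iu_i\Big|^2=(1+1/d)\sum y_i^2-\Big(\sum y_i\Big)^2\Big/d,$$

adjacent vertices are at distance 2, and all other pairs are at distance greater than $2\sqrt2$. For an edge put $u_{zz'}=(c_{z'}-c_z)/2$. At each vertex these $d+1$ unit vectors sum to zero.

The graph $\mathcal D$ is connected and bipartite. Any two edges at a vertex $z$ of sum 0 lie on a hexagon
$$z,\quad z+e_i,\quad z+e_i-e_l,\quad z+e_i-e_l+e_j,\quad z+e_j-e_l,\quad z+e_j,$$
where $i,j,l$ are distinct. At a vertex of sum 1, reverse the signs. So $\mathcal D$ is 2-connected, and any two edges lie on a common cycle.

### 4.1 From constraints to a circulation

For a site $v$, put $z(v)=(-\sum_ih(v)_i,\ h(v))$, and call $\{z(v),z(v)+e_0\}$ its *home edge*. Merge constraints on the same pair of sites. For each constraint choose an oriented simple cycle through the home edges of its two sites.

Up to translation there are finitely many cases. So the cycles can be chosen of length $O(1)$, and each meets $O(1)$ others. Color them with colors $0,\dots,\chi-1$, where $\chi=O(1)$, so that cycles sharing a vertex have different colors. Let $G$ be the subgraph induced by their vertices. Its number of vertices is $|G|=O(|V|)$.

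Number the pairs of values by $0,\dots,Q-1$, where $Q=q^2$. A *labeling* of an edge of $G$ assigns to each cycle $C$ through it the number $a_C$ of a pair allowed by the constraint of $C$. If the edge is the home edge of a site $v$, we also require that all constraints involving $v$ give $v$ the same value.

Let $\mathcal L_{zz'}$ be the set of numbers $2\sum_C\pm Q^{\mathrm{color}(C)}a_C$ over all labelings of $zz'$. The sign is $+$ when $C$ runs from $z$ to $z'$. These are even integers of absolute value at most $M=2Q^\chi$, and $\mathcal L_{z'z}=-\mathcal L_{zz'}$.

A *circulation* is a choice of $\phi_{zz'}=-\phi_{z'z}\in\mathcal L_{zz'}$ with $\sum_{z'}\phi_{zz'}=0$ at every vertex of $G$.

**Claim.** A circulation exists if and only if the system is satisfiable.

A satisfying assignment labels each cycle consistently and so gives a circulation. Conversely, given a circulation, choose a labeling representing the value on each edge. Conservation at $z$ reads
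$$\sum_{C\ni z}Q^{\mathrm{color}(C)}\big(a_C^{\rm out}-a_C^{\rm in}\big)=0.$$
The colors are distinct and the differences have absolute value less than $Q$. Reducing modulo successive powers of $Q$ shows that all differences vanish. So each cycle carries a single allowed pair, and the home edges make these pairs consistent. This proves the claim.

### 4.2 From a circulation to balls

Put
$$\theta=\frac1{2d+2},\qquad \eta=\frac{10^{-4}\theta}{(d+1)^2M^2},\qquad \rho=1-\eta+\frac{\theta\eta}2,\qquad \rho'=1-\eta+\theta\eta<1.$$
Let $o$ be the vector of length $0.9999$ in direction $u_0-u_1$. Then $|\langle o,u_i\rangle|\le\sqrt3/2$ for all $i$. Consequently $c_z\pm o$ is at distance more than $1.2$ from every $c_{z'}$ with $z'\ne z$.

Allow $|G|$ centers. For each $z\in G$ take the following points:

1. The two points $c_z\pm o$.
2. For each neighbor $z'\in G$, the points $c_z+(1+j\eta)u_{zz'}$ with $j\in\mathbb Z\setminus\mathcal L_{zz'}$ and $|j\eta|\le0.1$. Both ends of the edge define the same set.
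3. For each neighbor $z'\notin G$, the point $c_z+(1-\eta)u_{zz'}$.
4. The points $c_z+\frac{\eta d}{d+1}\sum_{z'}a_{z'}u_{zz'}$ for all zero-sum vectors $a\in\{-M,\dots,M\}^{d+1}$.

There are $|V|q^{O(1)}$ points, and the gap is $q^{-O(1)}$.

**A circulation gives a discrete cover of radius $\rho$.** Extend $\phi$ by zero to the edges leaving $G$. As center for $z$ take the point $c_z+x_z$ of type 4 with $a_{z'}=\phi_{zz'}$. Then $\langle x_z,u_{zz'}\rangle=\eta\phi_{zz'}$ and $|x_z|\le\eta dM$. This ball covers the points of types 1 and 4 at $z$.

A point of type 2 with $j\le\phi_{zz'}-1$ is at squared distance at most $(1-\eta)^2+|x_z|^2\le\rho^2$ from this center. So is a point of type 3. The points with $j\ge\phi_{zz'}+1$ are covered from $z'$, and there is no point with $j=\phi_{zz'}$.

**A continuous cover of radius $\rho'$ gives a circulation.** The points $c_z+o$ are at pairwise distance at least $2>2\rho'$. So the balls can be indexed as $B_z\ni c_z+o$.

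Order the vertices by increasing $\langle c_z,o\rangle$. We show by induction that $B_z$ contains $c_z-o$. This forces its center $c_z+x_z$ to satisfy $|x_z|\le\sqrt{1-|o|^2}<0.02$. An earlier ball cannot contain $c_z-o$, by induction and the bound $1.2$ above. A later ball $B_{z'}$ cannot contain it either, because $|c_{z'}-c_z+2o|>2$. This completes the induction.

Consider a point of type 2 or 3 on the edge $zz'$. Any third vertex is nonadjacent to one of $z,z'$, and so is at distance at least $2\sqrt2-1.1$ from the point. Hence only $B_z$ and $B_{z'}$, if the latter exists, can cover it.

For all $d+1$ neighbors $z'$ of $z\in G$, define $\phi_{zz'}=\lfloor\langle x_z,u_{zz'}\rangle/\eta+\theta\rfloor$. These integers sum to at most $(d+1)\theta=1/2$, so

$$\textstyle\sum_{z'}\phi_{zz'}\le0. \tag{5}$$

Projecting on $u_{zz'}$ shows that $B_z$ can contain $c_z+(1+j\eta)u_{zz'}$ only if $j\le\phi_{zz'}-1$. The points of type 3 therefore give $\phi_{zz'}\ge0$ for $z'\notin G$.

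On an edge of $G$, no position with $\phi_{zz'}\le j\le-\phi_{z'z}$ is covered. All such integers $j$ have $|j\eta|\le0.1$, so they belong to $\mathcal L_{zz'}$. That set contains no two consecutive integers. Thus $\phi_{zz'}+\phi_{z'z}\ge0$, and in the case of equality $\phi_{zz'}\in\mathcal L_{zz'}$.

Summing (5) over $G$ forces equality in all these inequalities. So $\phi$ is a circulation. This completes the proofs of Proposition 6 and Theorem 1. ∎

## 5. The algorithms

We use slab separators, as in [2, 10], and enumerate only the candidates near a small net. The factor $\sqrt d$ is the one known for separators of ball graphs [18].

**Lemma 9.** Let $P\subseteq F\subset\mathbb R^d$ be finite. Suppose each point of $P$ has at most $\Delta$ points of $F$ within distance 3. In time $(2\Delta)^{O(\omega)}$ times a polynomial in the input size, one can find a minimum cover of $P$ by unit balls centered in $F$, or report that it needs more than $k$ balls.

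*Proof.* We solve the problem recursively for subsets $Q\subseteq P$. Compute a maximal $S\subseteq Q$ with pairwise distances greater than 2, and reject if $|S|>k$.

Let $X$ be the center set of a minimum cover of $Q$, and suppose $j=|X|\le k$. Then $|S|\le j$, and every point of $X$ is within distance 3 of $S$.

*Packing.* A ball of radius $R\ge1$ contains at most $(5R)^d$ points of $X$. Indeed, the points of $Q$ that these centers cover lie in a ball of radius $R+1$. A maximal subset of those points with pairwise distances greater than 1 has size at most $(2R+3)^d$, by volume. It lies in $F$ and could replace these centers.

*A separator.* Suppose $j>k_1:=(32\sqrt d)^d$, and put $R=(j/2)^{1/d}/5\ge j^{1/d}/8$. By the packing bound, at least half of the ordered pairs in $X$ are more than $R$ apart.

For uniform $u\in\{\pm d^{-1/2}\}^d$ and any $y$, we have $\mathbb E\langle u,y\rangle^2=|y|^2/d$ and $\mathbb E\langle u,y\rangle^4\le3|y|^4/d^2$. By the Paley–Zygmund inequality, $|\langle u,y\rangle|\ge|y|/(2\sqrt d)$ with probability at least $3/16$. So for some $u$, at least $3j^2/32$ ordered pairs have projections on $u$ at least $R/(2\sqrt d)$ apart.

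Let $a$ and $b$ be the $\lceil j/50\rceil$-th smallest and largest projections of $X$. Fewer than $4j^2/50<3j^2/32$ pairs have a member projecting outside $[a,b]$. Hence
$$b-a\ge \frac{j^{1/d}}{16\sqrt d}\ge2 .$$
The interval $[a,b]$ contains at least $(b-a)/2$ integers, and each projection is within 4 of at most 9 integers. Since $|S|+|X|\le2j$, there is an integer $\theta\in[a,b]$ for which

$$S_0=\{p\in S:|\langle u,p\rangle-\theta|\le4\}\quad\text{and}\quad X_0=\{x\in X:|\langle u,x\rangle-\theta|\le1\}$$

both have size at most $\psi=\lceil576\sqrt d\,k^{1-1/d}\rceil$. Every point of $X_0$ is within distance 3 of $S_0$.

We may assume that $\theta$ is within 5 of the projection of a point of $S$. Otherwise, decrease $\theta$ in unit steps until it is. This keeps $S_0$ and $X_0$ empty. It also keeps $\theta\ge a$, because some point of $S$ projects within 3 of $a$.

The hyperplane $\langle u,\cdot\rangle=\theta$ splits the points not covered by $X_0$ into two sets. Each is covered by the remaining centers on its own side, and there are at most $0.98j$ of those.

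*The algorithm.* Put $k'=\min\{k,\lfloor k_1\rfloor\}$. If $|S|\le k'$, try all sets of at most $k'$ candidates within distance 3 of $S$. There are at most $(3\Delta)^{k'}$ such sets, and $k'\le32\omega$. This handles the case $j\le k_1$.

If $k>k_1$, also try all $2^d\le k$ directions $u$, and all of the at most $11k$ offsets $\theta$ as above that have $|S_0|\le\psi$. For each, try all sets $X_0$ of at most $\psi$ candidates within distance 3 of $S_0$. There are at most $(3\Delta)^\psi$ such sets. Recurse on both sides with budget $\lfloor0.98k\rfloor$. Return the smallest cover found if it has size at most $k$, and reject otherwise.

The preceding analysis shows that a minimum cover is found whenever $j\le k$. A level with budget $k$ adds $O(\sqrt d\,k^{1-1/d}\log(2\Delta))$ to the logarithm of the running time. Since $1-1/d\ge1/2$, these terms decrease geometrically at an absolute rate. Finally, $\omega=\sqrt d\,k^{1-1/d}$ when $k>k_1$. ∎

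**Proof of Theorem 2.** The case $\mathrm{opt}=0$ is trivial. Given a candidate set $F$, we find the best radius by trying the distances between candidates and input points, rescaling, and applying Lemma 9.

*Part 2.* For the discrete version take $F=P$. For the continuous version take the circumcenters of all affinely independent subsets of $P$. These $n^{O(d)}$ points include the center of the smallest enclosing ball of every subset.

*Part 1.* Gonzalez's algorithm [12] gives $r$ with $\mathrm{opt}\le r\le2\,\mathrm{opt}$, for either version. Replace $P$ by a maximal $(\varepsilon r/8)$-separated subset $P'$. In the discrete version take $F=P'$. In the continuous version add the points within $2r$ of $P'$ from a cubic grid with cell diameter between $\varepsilon r/16$ and $\varepsilon r/8$.

Moving optimal centers to $F$ covers $P'$ with radius at most $\mathrm{opt}+\varepsilon r/8\le2r$. Any such cover extends to $P$ with radius at most $\mathrm{opt}+\varepsilon r/4\le(1+\varepsilon)\mathrm{opt}$. We need only try radii up to $2r$. A ball of radius $R$ has volume $(\Theta(R/\sqrt d))^d$, so comparing volumes gives $\Delta=(O(1/\varepsilon))^d$.

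*Part 3.* We have $\omega/k^{1-1/d}=\min\{k^{1/d},\sqrt d\}=O(\sqrt{\log k})$ and $\Lambda\ge\sqrt k$. So part 1 settles the discrete version. For the continuous version there are three cases.

- If $\varepsilon\le1/d$, then $d\le\Lambda$ and $\log(1/\varepsilon)\le(1+\log d)\log(2/(d\varepsilon))$. Part 1 suffices.
- If $\varepsilon>1/d$ and $d\le\log k$, the exponent in part 1 is $O(k^{1-1/d}d^{3/2}\log d)=O(\Lambda\log^2\Lambda)$.
- If $\varepsilon>1/d$ and $d>\log k$, then $\Lambda\ge k/(2\varepsilon)$, and the algorithm of [4] has exponent $O(\Lambda\log\Lambda)$. ∎

## 6. Proof of Theorem 5

Let $K$ be the largest power of two with $2AK\le k$. Take a box $B\subset\mathbb Z^d$ with $K$ points, each of whose sides has $m$ or $2m$ points, where $m\le K^{1/d}$. Let $G$ join distinct $x,y\in B$ when $|x-y|^2\le4\ell$. Put $r=\min\{1,\sqrt\ell/m\}$. We first show that $\mathrm{tw}(G)+1=\Omega(rK)=\Omega(\omega)$.

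Split the coordinates into $O(1)$ groups of size at most $\ell$. A *fiber* is obtained by fixing all coordinates outside one group. Take a subset of density $a$ in a fiber, and replace the points of the fiber by unit cubes of the fiber's dimension. The $\sqrt\ell$-neighborhood of the subset's cubes meets only cubes of the subset and of its neighbors in $G$.

Let $\Phi$ be the standard normal distribution function. The uniform measure on the solid fiber is the image of Gaussian measure under an $m$-Lipschitz map, obtained by applying a scaled $\Phi$ in each coordinate. By the Gaussian isoperimetric inequality, the neighborhood has measure at least
$$\Phi\big(\Phi^{-1}(a)+r\big)\ge a+\Omega\big(r\,a(1-a)\big),$$
where we used $\Phi'\ge\frac12\Phi(1-\Phi)$.

Now let $U\subseteq B$ have density $a$. By the Efron–Stein inequality, $a(1-a)$ is at most the sum, over the groups, of the average variance of the indicator of $U$ on a fiber. Some group contributes $\Omega(a(1-a))$. Summing the preceding bound over its fibers shows that $U$ has $\Omega(rK\,a(1-a))$ neighbors outside $U$.

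Deleting at most $\mathrm{tw}(G)+1$ vertices splits $G$ into two mutually nonadjacent parts of size at most $2K/3$. Either $\mathrm{tw}(G)+1\ge K/4$, or the larger part has density between $3/8$ and $2/3$ and all its outside neighbors were deleted. In both cases $\mathrm{tw}(G)+1=\Omega(rK)$.

Place one site of each class at every point of $B$, each with $\mu$ variables. Let $\Gamma$ join all pairs of variables of opposite classes whose sites are at squared distance at most $4\ell$. At each point of $B$, contract a perfect matching between the variables of its two sites. The result is $G$ with every vertex replaced by a $\mu$-clique and adjacent cliques completely joined.

Given a tree decomposition of this graph, put $x\in B$ in the bags containing its whole clique. Every clique lies in some bag, and intersections of subtrees are subtrees, so this is a tree decomposition of $G$. Hence
$$\mathrm{tw}(\Gamma)+1\ge\mu(\mathrm{tw}(G)+1)=\Omega(\mu\omega).$$

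Every binary constraint problem on $\Gamma$ is a local system with $2K$ sites. Apply Proposition 6, with $\mu=\ell$ for the continuous version and $\mu=1$ for the discrete version, and pad to $k$ centers. ∎

## 7. The remaining gaps

For the discrete version, the exponents in Theorems 1 and 2 differ by a factor $O(\min\{\sqrt d,k^{1/d}\})$. This is constant when $d=O(1)$ or $d=\Omega(\log k)$, and is always $O(\sqrt{\log k})$. Theorem 5 accounts for this factor in exact algorithms through treewidth, but we do not obtain it from 3-SAT. For the continuous version the exponents differ by a factor $O(\log^2\Lambda)$ in general, and by a constant for fixed $d$.
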